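\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSLC}{\mathrm{PSL}_2(\C)}
\newcommand{\SLC}{\mathrm{SL}_2(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pf}{\noindent {\bf Proof: }}
\newcommand{\Prob}{\noindent {\bf Problem: }}

\begin{document}
\title[Cyclic and finite surgeries on pretzel knots]
{Cyclic and finite surgeries on pretzel knots without seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of cyclic and finite Dehn
surgeries on $(p,q,r)$ pretzel knots. The standard Heegaard Floer
obstruction and one skein formula leave only the $(-2,3,n)$ knots. For
these we replace Culler--Shalen theory by an explicit pair of
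$2\times2$ matrices and the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Dehn surgery on a knot is called {\em cyclic} or {\em finite} when the
fundamental group of the resulting manifold is. On a hyperbolic knot such
surgeries are scarce~\cite{CGLS,BZ}, and for a given family of knots one
can hope to list them all. This paper gives a new proof of the lists for
the $(p,q,r)$ pretzel knots. We do not distinguish a knot from its mirror
image, and we count the unknot among the torus knots.

\begin{theorem} \label{thcyc}
A non-trivial surgery on a non-torus $(p,q,r)$ pretzel knot is cyclic if
and only if the knot is $(-2,3,7)$ and the slope is $18$ or $19$.
\end{theorem}

\begin{theorem} \label{thfin}
Every non-trivial finite surgery on a non-torus $(p,q,r)$ pretzel knot is
one of the following:
\begin{itemize}
\item $17$, $18$, or $19$ surgery on $(-2,3,7)$;
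\item $22$ or $23$ surgery on $(-2,3,9)$.
\end{itemize}
\end{theorem}

All five surgeries are indeed finite, by work of Fintushel and
Stern~\cite{FS} and of Bleiler and Hodgson~\cite{BH}. The two theorems are
due to Mattman~\cite{M2}, except that his version of Theorem~\ref{thfin}
allows non-cyclic finite surgeries on $(-2,p,q)$ with $5\le p\le q$. That
possibility was removed by Ichihara and Jong~\cite{IJ} and, independently,
by Futer, Ishikawa, Kabaya, Mattman, and Shimokawa~\cite{FIKMS}.

The simplest earlier proofs we know of, \cite{IJ} and that of Lidman and
Moore~\cite{LM}, use Heegaard Floer homology to reduce to the knots
$(-2,3,n)$. The Floer obstruction says nothing about these knots, and both
papers finish by quoting Mattman. His treatment of this family~\cite{M1}
computes its Culler--Shalen seminorms, which requires the boundary slopes,
smoothness of various points of the character variety, and orders of
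vanishing at those points.

Our contribution is an elementary replacement for that computation. We
write down representations parametrized by straight segments in a
pentagon. The eigenvalues of the peripheral subgroup can be read off on
the sides of the pentagon and on its axis, and the intermediate value
theorem then produces more representations of the surgered manifold than
a finite group can have. No seminorms, boundary slopes, laminations, or
computer calculations are involved. Like \cite{IJ,LM}, we do rely on
geometrization and on the general Floer obstruction.

Following peripheral eigenvalues along an arc of representations is an
established technique; see Burde~\cite{Bu} and Culler and
Dunfield~\cite{CD}. The closest work is that of Varvarezos~\cite{V} and
Tran~\cite{Tr}, who use arcs of $\mathrm{SL}_2(\R)$-representations of the
$(-2,3,n)$ knot groups to find left-orderable surgeries. The idea of
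exploiting the small number of characters of a finite group comes from
Boyer and Zhang~\cite{BZ}.

\vspace{12pt}

\Prob Find similar arcs for all $(p,q,r)$ pretzel knots, and so remove
Floer homology from the proof as well.

\vspace{12pt}

We deduce Theorems~\ref{thcyc} and \ref{thfin} from three statements, in
which $M(\alpha)$ is the result of $\alpha$ surgery and $T(p,q,r)$ is the
triangle group $\langle g,h\mid g^p,h^q,(gh)^r\rangle$.

\begin{theorem} \label{thred}
A non-torus $(p,q,r)$ pretzel knot with a non-trivial finite surgery is
$(-2,3,n)$ for some odd $n\ge7$.
\end{theorem}

\begin{theorem} \label{thslope}
Let $n\ge 7$ be odd and let $\alpha$ be a non-trivial finite surgery slope
of $(-2,3,n)$. Then $\alpha\in\{2n+4,2n+5\}$, or else $n=7$ and
$\alpha\in\{17,37/2\}$. When $n=7$, the slope $17$ is not cyclic.
\end{theorem}

\begin{theorem} \label{threst}
For the knot $(-2,3,n)$ with $n\ge 7$ odd, $\pi_1(M(2n+4))$ maps onto
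$T(2,4,n-6)$ and $\pi_1(M(2n+5))$ maps onto $T(3,5,(n-5)/2)$. When $n=7$,
the slopes $18$ and $19$ are cyclic and $\pi_1(M(37/2))$ is infinite.
\end{theorem}

\Pf (of Theorem~\ref{thfin}) Theorems~\ref{thred} and \ref{thslope} give a
list of candidates. Theorem~\ref{threst} removes $37/2$. It also removes
every $n\ge11$, for then both triangle groups are hyperbolic and hence
infinite. \qed

\vspace{12pt}

\Pf (of Theorem~\ref{thcyc}) No surgery on a non-trivial knot has
fundamental group $\Z$~\cite{Ga}, so a non-trivial cyclic surgery is among
the five of Theorem~\ref{thfin}. Theorem~\ref{thslope} excludes $17$. By
Theorem~\ref{threst}, the groups for $22$ and $23$ map onto $S_4$ and
$A_5$, while those for $18$ and $19$ are cyclic. \qed

\vspace{12pt}

Section~\ref{secnot} states the remaining results that we quote.
Theorems~\ref{thred}, \ref{thslope}, and \ref{threst} are proved in
Sections~\ref{secred}, \ref{secslope}, and \ref{secrest}. The new argument
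is in Section~\ref{secslope}. The other two sections are brief direct
proofs of known facts.

\section{\label{secnot}Notation and Background}

Let $M$ be the exterior of a knot $K$, let $G=\pi_1(M)$, and let
$\mu,\lambda$ be a meridian and preferred longitude. A non-trivial slope is
written $a/b$ in lowest terms with $b\ge1$, and $\pi_1(M(a/b))$ is obtained
from $G$ by killing $\mu^a\lambda^b$. Its abelianization is $\Z/a$.

By Perelman's work, a closed $3$-manifold with finite fundamental group is
spherical~\cite{MT}. We use two consequences.

\begin{theorem}[Ozsv\'ath--Szab\'o, Ghiggini, Ni] \label{thHF}
A knot in $S^3$ with a non-trivial finite surgery is fibered, and every
coefficient of its Alexander polynomial is $0$ or $\pm1$.
\end{theorem}

Indeed, spherical manifolds are L-spaces~\cite[Proposition 2.3]{OS1}.
Fiberedness is then \cite[Corollary 1.3]{Ni}; we need it only in genus one,
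where it is due to Ghiggini~\cite{Gh}. The statement on coefficients is
\cite[Corollary 1.3]{OS1}, extended to rational slopes by \cite{OS2} (see
\cite[Claim 2]{IJ}).

\begin{theorem}[see {\cite[Theorem 2]{Mi}}] \label{thMi}
The fundamental group of a spherical $3$-manifold is $F\times C$, where $C$
is cyclic of order prime to $|F|$, and $F$ is metabelian, or
$Q_8\rtimes\Z/3^k$, or the binary octahedral group, or the binary
icosahedral group.
\end{theorem}

Finally, let $K$ be the $(-2,3,n)$ pretzel knot with $n=2m+3$, $m\ge2$.
Nakae~\cite[Proposition 2.1]{Na} simplifies the Wirtinger presentation to
$$G=\langle \mu,l\mid \mu l\mu\, l^{m}\mu l\mu=l\mu l^{m+1}\mu l\rangle,
\qquad \mu^{2n+5}\lambda=l\mu l^{m+1}\mu l^{m+1}\mu l .$$
Put $u=l\mu$ and $v=l^mu$. Then $\mu=l^{-1}u$ and
\begin{equation} \label{eqG}
G=\langle l,u\mid u^2l^{m-1}u^2=luvl\rangle,\qquad
\omega:=\mu^{2n+6}\lambda=uv^2u .
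\end{equation}
The classes of $\mu$, $l$, $u$ in $H_1(M)=\Z$ are $1$, $2$, $3$.

\section{\label{secred}Proof of Theorem~\ref{thred}}

The strategy here is that of \cite{IJ,LM}. The case $d=1$ of formula
(\ref{eqAlex}) appears in \cite{IJ}. We observe that the general formula
handles all knots with an even index at once. For $k\in\Z$ write
$[k]=(1-t^k)/(1-t)$.

\begin{lemma}
Let $p,q$ be odd and $d\in\Z$. Up to a unit of $\Z[t^{\pm1}]$, the
Alexander polynomial of the $(p,q,-2d)$ pretzel knot satisfies
\begin{equation} \label{eqAlex}
\Delta(-t)=d(1+t)[p+q]-t[p][q].
\end{equation}
\end{lemma}

\Pf The closure of the $2$-braid $\sigma^k$ has Conway-normalized
polynomial
$$\Delta_k=\frac{t^{k/2}-(-1)^kt^{-k/2}}{t^{1/2}+t^{-1/2}} .$$
For $d=0$ our knot is a connected sum, with polynomial $\Delta_p\Delta_q$.
In general the strands are parallel in the two odd columns and antiparallel
in the third. Thus, when $p,d>0$, the crossings of the first and third
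columns have the same sign, which we may take to be positive. A crossing
change in the third column changes $d$ by one, and the oriented smoothing
is the closure of $\sigma^{p+q}$. By the skein relation,
$$\Delta=\Delta_p\Delta_q+d(t^{1/2}-t^{-1/2})\Delta_{p+q}.$$
Multiply by $t^{(p+q)/2}$ and replace $t$ by $-t$. \qed

\vspace{12pt}

\Pf (of Theorem~\ref{thred}) Apply Theorem~\ref{thHF}. If $p,q,r$ are all
odd, the standard spanning surface is orientable of genus one. A non-torus
fibered knot of genus at most one is the figure-eight knot, whose Alexander
polynomial has a coefficient $\pm3$. So one index is even. After permuting
and mirroring, the knot is $(p,q,-2d)$ with $p,q$ odd and $|p|\le q$. We
inspect the right side of (\ref{eqAlex}).

If $p\le-3$, the first term is a polynomial and the second is
$t^{1+p}[-p][q]$. The negative power $t^{2+p}$ then has coefficient $2$,
which is impossible.

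If $p=-1$, then $q\ge3$, since $(-1,1,r)$ is unknotted. The coefficient of
$t$ is $2d+1$, so $d=0$ or $-1$. These give the $(2,q)$ and $(2,q-2)$ torus
knots.

If $p\ge1$, the coefficient of $t^k$ is $2d-k$ for $1\le k\le p$. Hence
either $p=1$ and $d\in\{0,1\}$, giving the $(2,q)$ and $(2,q+2)$ torus
knots, or $p=3$ and $d=1$. As $(-2,3,3)$ and $(-2,3,5)$ are torus
knots~\cite{Kw}, we are left with $(-2,3,q)$, $q\ge7$. \qed

\section{\label{secslope}Proof of Theorem~\ref{thslope}}

Throughout this section $G$ is the group (\ref{eqG}) and $n=2m+3\ge7$.
For $0<\theta<\pi$ and $\eta\in\R$, put
\begin{gather*}
y=2\cos\theta,\qquad S=\sin\theta,\qquad W=5-y^2=1+4S^2,\qquad
Q=\eta^2+8-(y+1)^2,\\
P_\pm=2S+i(1\pm\eta),\qquad D_\pm=|P_\pm|^2=\eta^2\pm2\eta+W,\qquad
N_\pm=2W\pm2(y-1)\eta .
\end{gather*}
Let $R=\sqrt{D_+D_-}$ and $\nu=\arg P_--\arg P_+$, with both arguments in
$(-\pi/2,\pi/2)$. Expanding gives
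\begin{gather}
Re^{i\nu}=P_-\overline{P_+}=W-\eta^2-4iS\eta, \label{eqnu}\\
\overline{P_-}\,(e^{i\theta}-1)-\overline{P_+}\,e^{-i\theta}=iN_+/2 .
\label{eqkey}
\end{gather}

For fixed $\theta$, the map $\eta\mapsto\nu$ is odd and decreasing, and
takes $\R$ onto $(-\pi,\pi)$. We therefore use $(\theta,\nu)$ as
coordinates. When $N_+=0$, (\ref{eqkey}) shows that
$\nu\equiv(\pi+3\theta)/2 \pmod{2\pi}$. It follows that $N_+$ and $N_-$ are
both positive exactly on the open convex pentagon
$$\Pi=\{(\theta,\nu):\ 0<\theta<\pi,\ \ |\nu|<\pi-|3\theta-\pi|/2\},$$
whose vertices are $(0,\pm\pi/2)$, $(\pi/3,\pm\pi)$, and $(\pi,0)$. Let $E$
be the part of $\Pi$ where $Q>0$. Since $1+2\cos(\pi/7)<\sqrt8$,
\begin{equation} \label{eqQ}
Q>0\quad\mbox{whenever}\quad \theta\ge\pi/7\ \mbox{ or }\ |\eta|\ge1 .
\end{equation}

On $\Pi$ define $z=\sqrt{N_+/D_+}>0$, $\xi=zP_+/4S$, and
$$L=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad
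U=\begin{pmatrix}\xi&|\xi|^2-1\\1&\bar\xi\end{pmatrix}.$$
For $j\in\Z$ let $\ell_j$ be the line $\nu=m\theta-j\pi$.

\begin{lemma} \label{lerep}
At each point of $E\cap\ell_j$, the assignment $l\mapsto L$, $u\mapsto U$
defines a representation $\rho:G\to\SLC$. In a suitable basis,
$$\rho(\mu)=\diag(e^{i\pi X},e^{-i\pi X}),\qquad
\rho(\omega)=\diag(e^{i\pi Z},e^{-i\pi Z}),$$
where $X\in(0,1)$ and $Z\in(0,2)$ vary continuously and satisfy
\begin{align}
2\cos\pi X&=\frac{z(y+1+\eta)}2, &
4\sin^2\pi X&=\frac{N_-Q}{4D_+}, \label{eqX}\\
2\cos\pi Z&=2-\frac{N_+N_-}{D_+D_-}, &
\sin\pi Z&=\frac{4z\eta}{D_-}\sin\pi X . \label{eqZ}
\end{align}
\end{lemma}

\Pf Let $H=\diag(e^{i\nu},e^{-i\nu})$, $V=HU$, and $J=L^{-1}H$. Then
$L^m=\pm H$, and the sign cancels from both equations in (\ref{eqG}). So we
must show that $U^2JU^2=LUHUL$, and then $\rho(\omega)=UV^2U$.

Put $z'=\sqrt{N_+/D_-}$, so that $Rzz'=N_+$ and $Rz'/z=D_+$. By
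(\ref{eqnu}), the diagonal entries of $V$ are $z'P_-/4S$ and its conjugate.
Hence $\tr U=z$, $\tr V=z'$, and
$$x:=\tr L^{-1}U=z(y+1+\eta)/2,\qquad x':=\tr JU=z'(y+1-\eta)/2 .$$
For $B\in\SLC$, the Cayley--Hamilton theorem gives $UBU=\tr(BU)U-B^{-1}$.
Together with $U^3=(z^2-1)U-zI$ and $\tr J^{-1}U=z\tr J-x'$, this yields
$$U^2JU^2=z(zx'-\tr J)U+J-zx'I,\qquad LUHUL=z'LUL-L^2H^{-1}.$$
By (\ref{eqnu}),
$$R(zx'-\tr J)=\tfrac12N_+(y+1-\eta)-y(W-\eta^2)+8S^2\eta=D_+ ,$$
so $zx'-\tr J=z'/z$. Therefore
$$U^2JU^2-LUHUL=z'(U-LUL)+(L^2-L)H^{-1}-(z'/z)I .$$
This matrix is diagonal, with complex conjugate entries. Its first entry,
multiplied by $Re^{-i\theta}$, is
$$P_+\bigl(-iN_+/2+\overline{P_-}(e^{i\theta}-1)
-\overline{P_+}e^{-i\theta}\bigr),$$
which vanishes by (\ref{eqkey}). Thus $\rho$ is a representation.

Comparing coefficients of $\eta$ shows that $16D_+-N_+(y+1+\eta)^2=N_-Q$.
So $4-x^2=N_-Q/4D_+>0$, and we obtain $X$ and (\ref{eqX}). Next,
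$\tr VU=zz'-2\cos\nu$, whence
$$\rho(\omega)=z'UVU-U^2=\bigl(z'(zz'-2\cos\nu)-z\bigr)U-z'V^{-1}+I .$$
The trace of this matrix is
$$2-\frac{N_+(D_++D_-+2R\cos\nu-N_+)}{D_+D_-}=2-\frac{N_+N_-}{D_+D_-},$$
and its lower left entry is
$$z'(zz'-e^{i\nu})-z=\frac{z(N_+-Re^{i\nu}-D_-)}{D_-}
=\frac{4z\eta}{D_-}\,e^{i\theta}.$$
The lower left entry of $\rho(\mu)$ is $e^{i\theta}$. Since $\rho(\omega)$
commutes with $\rho(\mu)$, it equals $(4z\eta/D_-)\rho(\mu)$ plus a scalar
matrix. Its eigenvalue on the $e^{\pm i\pi X}$-eigenline of $\rho(\mu)$ is
therefore $\frac12\tr\rho(\omega)\pm i(4z\eta/D_-)\sin\pi X$. These two
numbers are complex conjugates with product $1$ and sum less than $2$. This
gives $Z\in(0,2)$ and (\ref{eqZ}). \qed

\vspace{12pt}

Let $Y=Z-2X$. Given a slope $a/b$, put
$$k=a-(2n+4)b,\qquad f=kX+bY .$$
Then $\mu^a\lambda^b=\mu^{k-2b}\omega^b$ is sent to
$\diag(e^{i\pi f},e^{-i\pi f})$. Call a point of $E\cap\bigcup_j\ell_j$ a
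{\em solution} if $f$ is an integer there. A solution gives a homomorphism
$\bar\rho:\pi_1(M(a/b))\to\PSLC$.

\begin{lemma} \label{lecount}
Suppose there is a solution. Then $\pi_1(M(a/b))$ is not cyclic. If it is
finite, then there are at most two solutions, and either
$a\equiv2\pmod4$ or $\gcd(a,30)=1$.
\end{lemma}

\Pf The preimage in $\SLC$ of a cyclic group is abelian, whereas
$LU\ne UL$. So the image of $\bar\rho$ is not cyclic. If it were dihedral
or $A_4$, then $u$, whose homology class is $3$, would map to an element of
order at most two. This is impossible because $U\neq\pm I$ and $\tr U>0$.

Now suppose that $\pi_1(M(a/b))$ is finite, and write it as $F\times C$ as
in Theorem~\ref{thMi}. The image of $\bar\rho$ is $S_4$ or $A_5$. These
groups have trivial center, are not metabelian, and have no normal Sylow
$2$-subgroup. So $F$ is binary octahedral and $|a|=2|C|$ with $|C|$ odd, or
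$F$ is binary icosahedral and $|a|=|C|$ is prime to $30$. In both cases
$\bar\rho$ comes from an embedding of $F/\{\pm1\}$ in $\PSLC$. Up to
conjugacy, $S_4$ has one such embedding and $A_5$ has two.

Finally, the conjugacy class of $\bar\rho$ determines that of $\rho$ up to
the change $(L,U)\mapsto(L,-U)$. It therefore determines $\tr L=y$ and
$\tr(L^{-1}U)/\tr U=(y+1+\eta)/2$, and hence the solution. \qed

\vspace{12pt}

To find solutions we need only a few values of $(X,Y)$. In the next lemma
each list records values taken in order along an open segment, the first and
last entries being the limits at its ends.

\begin{lemma} \label{learcs}
The set $E\cap\bigcup_j\ell_j$ contains the following disjoint segments.
\begin{enumerate}
\item For every $n$, a segment $(0,0)\to(\tau,1-2\tau)\to(1,0)$, where
$\tau<2/5$, and $\tau<1/3$ if $n\ge9$.
\item For $n\ge11$, a segment $(\frac12,-1)\to(\tau',1-2\tau')$, where
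$0<\tau'\le7/12$. For $n\ge13$ there are two segments of this kind.
\item For $n=7$, a segment $(0,1)\to(1,0)$.
\item For $n=9$, segments $(0,1)\to(\frac23,\frac23)$ and
$(\frac13,-\frac23)\to(\frac12,0)\to(1,0)$.
\end{enumerate}
\end{lemma}

\Pf By (\ref{eqZ}), $Z-1$ has the sign of $-\eta$, which is the sign of
$\nu$. On the axis $\nu=0$ we have $Z=1$ and $z=\sqrt2$, so
\begin{equation} \label{eqaxis}
Y=1-2X,\qquad 2\cos\pi X=(1+2\cos\theta)/\sqrt2 .
\end{equation}
The line $\ell_j$ meets the axis at $\theta=j\pi/m$.

On the slanted sides of $\Pi$ we have $N_+N_-=0$, so $Z$ tends to $0$ at
the lower sides and to $2$ at the upper ones. Where $N_+=0$ we have $z=0$,
so $X\to1/2$. Where $N_-=0$ we have $y+1+\eta=4/(y-1)$, so (\ref{eqX})
gives $X\to0$ if $y>1$ and $X\to1$ if $y<1$. Thus, away from the vertices:
$$\begin{array}{l|c|c|c}
\mbox{side of }\Pi & \mbox{vanishing} & \mbox{meets $\ell_j$ at }\theta=
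& \lim\,(X,Y)\\ \hline
\mbox{lower left, }\ \nu=-(\pi+3\theta)/2 & N_- & (2j-1)\pi/n & (0,0)\\
\mbox{upper right, }\ \nu=3(\pi-\theta)/2 & N_- & (2j+3)\pi/n & (1,0)\\
\mbox{lower right, }\ \nu=-3(\pi-\theta)/2 & N_+ & (2j-3)\pi/(n-6)
& (\frac12,-1)
\end{array}$$
The first row applies when the listed $\theta$ is in $(0,\pi/3)$, and the
other two when it is in $(\pi/3,\pi)$.

(1) Let $j$ be the integer nearest to $m/3$. Then $\ell_j$ crosses $\Pi$
from the lower left side to the upper right side. We check with (\ref{eqQ})
that this segment lies in $E$. As $n\le6j+5$, we have $(2j-1)/n\ge1/7$
unless $j=1$ and $m\in\{3,4\}$. In those two cases, a point of the segment
with $\theta<\pi/7$ has $\theta>\pi/11$ and $\nu<-3\pi/7$. Hence
$$\cot|\nu|<\tan(\pi/14)<1/4<\sin(\pi/11)<S .$$
Since $\eta=1$ corresponds to $\cot|\nu|=S$, we get $\eta>1$, as needed.
The bounds on $\tau$ follow from (\ref{eqaxis}), because $j/m=1/2$ for
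$m=2$ and $j/m\le2/5$ for $m\ge3$.

(2) Take $j=\lfloor m/3\rfloor+2$ and, if $m\ge5$, also
$j=\lfloor m/3\rfloor+3$. Then $m/3+1<j\le5m/6$, so $\ell_j$ enters $\Pi$
through the lower right side. Follow it up to the axis. This segment has
$\theta>\pi/3$, so it lies in $E$, and (\ref{eqaxis}) gives
$2\cos\pi\tau'\ge(1-\sqrt3)/\sqrt2=2\cos(7\pi/12)$.

(3) and (4). For $n=7,9$, the line $\ell_0$ lies in $\Pi$ for
$0<\theta<3\pi/n$. By (\ref{eqnu}), on any $\ell_j$ and off the axis,
\begin{equation} \label{eqcot}
\eta-W/\eta=4S\cot m\theta .
\end{equation}
As $\theta\to0$ along $\ell_0$, we have $\eta<0$, $W\to1$, and the right
side tends to $4/m$. So $\eta$ has a limit in $(-1,0)$, and $Q$ becomes
negative. Take the part of $\ell_0\cap\Pi$ after the last zero of $Q$. By
(\ref{eqQ}) it lies in $E$. At that zero, $y+1>|\eta|$, so (\ref{eqX})
gives $X\to0$. Also $N_+N_->0$ there, so (\ref{eqZ}) gives $Z\to1$. The
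segment thus starts with the value $(0,1)$. For $n=7$ it ends on the upper
right side, which proves (3).

For $n=9$ it ends at the vertex $(\pi/3,\pi)$. Our second segment is
$\ell_2\cap\Pi$. It starts at the vertex $(\pi/3,-\pi)$, crosses the axis
with $X=1/2$, and ends on the upper right side. At either vertex
$|\eta|\to\infty$, and by (\ref{eqcot}),
$$(y-1)(\eta-W/\eta)=\frac{4\cos3\theta}{y+1}\longrightarrow-2 .$$
So $N_+\to4$ and $N_-\to12$. Now (\ref{eqX}) and (\ref{eqZ}) show that
$(X,Z)$ tends to $(\frac23,2)$ at the upper vertex and to $(\frac13,0)$ at
the lower one. \qed

\vspace{12pt}

\Pf (of Theorem~\ref{thslope}) Every integer strictly between two
consecutive values of $f$ in a list of Lemma~\ref{learcs} gives a solution.
For $n=7$ and slope $17$, $f$ runs from $1$ to $-1$ on segment (3), so this
slope is not cyclic.

The slopes allowed by the theorem are $(k,b)=(0,1)$ and $(1,1)$, together
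with $(-1,1)$ and $(1,2)$ when $n=7$. Suppose that some other slope is
finite. Note that $\gcd(k,b)=1$, so $k\neq0$. On segment (1) the values of
$f$ are
$$0,\qquad k\tau+b(1-2\tau),\qquad k .$$
If $|k|\ge2$, we get $|k|-1$ solutions. If $k=1$ the middle value exceeds
$1$, and if $k=-1$ it exceeds $0$, by the bounds on $\tau$. In these cases
we get one solution. Lemma~\ref{lecount} now shows that $|k|\le3$. It also
rules out $k=\pm2$, for then $b$ is odd and $4$ divides $a=(2n+4)b+k$. So
$k$ and $a$ are odd, and $\gcd(a,30)=1$.

To contradict Lemma~\ref{lecount}, it remains to find one more solution
when $|k|=3$ and two more when $|k|=1$.

Let $n\ge11$. On a segment (2), $f$ starts at $k/2-b\in\frac12+\Z$ and
changes by
$$k(\tau'-\tfrac12)+2b(1-\tau').$$
As $0<\tau'\le7/12$ and $|k|\le3$, this is more than $1/2$, which gives one
solution. If $|k|=1$ and $b\ge2$ it is more than $3/2$, which gives two.
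There remains $(k,b)=(-1,1)$. For $n\ge13$ each of the two segments
supplies a solution, and for $n=11$ we would have $a=25$, which is not
prime to $30$.

Let $n=9$. On the two segments (4) the values of $f$ are
$$b,\ \ \tfrac23(k+b)\qquad\mbox{and}\qquad
\tfrac13(k-2b),\ \ \tfrac12k,\ \ k .$$
If $|k|=3$, the second segment has a solution. If $k=1$, then $b\ge3$
because $a\ne45$, and $f$ takes the values $-1$ and $0$ on the second
segment. If $k=-1$, then $b\ge2$ because $a\ne21$, and $f$ takes the value
$b-1$ on the first segment and $-1$ on the second.

Let $n=7$. Since $3$ does not divide $a=18b+k$, we have $k=\pm1$. If $k=-1$
then $b\ge2$, and if $k=1$ then $b\ge4$ because $a\ne55$. On segment (3),
$f$ runs from $b$ to $k$ with $b-k\ge3$, which gives two solutions. \qed

\section{\label{secrest}Proof of Theorem~\ref{threst}}

The slopes $2n+4$ and $2n+5$ are the Seifert fibered surgeries of Bleiler
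and Hodgson~\cite{BH}, and $37/2$ is the well-known toroidal surgery on
$(-2,3,7)$ (see \cite{HO}). What we need about them can be read directly
from (\ref{eqG}).

\vspace{12pt}

\Pf (of Theorem~\ref{threst}) Since $n-6=2m-3$ is odd, we may write
$$T(2,4,n-6)=\langle s,t\mid s^2,\ t^{2m-3},\ (st^2)^4\rangle .$$
Send $l\mapsto t^{-2}$ and $u\mapsto ts$. These elements generate, and
$v\mapsto t^{-2}s$, $\mu\mapsto t^3s$. The two sides of the relation in
(\ref{eqG}) become $tst^2s$ and $t^{-1}(st^{-2})^2$, which agree because
$(st^{-2})^2=(t^2s)^2$. For the same reason, $\omega$ maps to
$t(st^{-2})^2sts=(t^3s)^2$. So the slope $2n+4$, which is $\omega\mu^{-2}$,
is killed.

In $T(3,5,m-1)=\langle l,u\mid l^{m-1},u^5,(lu)^3\rangle$ we have $v=lu$
and $v^2l=u^{-1}$. The relation in (\ref{eqG}) becomes $u^4=u^{-1}$, which
holds. The slope $2n+5$, which is $\omega\mu^{-1}=uv^2l$, is killed.

Now let $n=7$. Use the generators $l$ and $w=ul$, and consider the words
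$$\mu=l^{-1}wl^{-1},\qquad \delta=w^2l^{-1}w^2,\qquad \sigma=wlwlw .$$
The relation in (\ref{eqG}) is equivalent to $\sigma=\mu\delta$, and
$\sigma=uv^2l$. So $\sigma$ and $\delta$ represent the slopes $19$ and $18$.
If $\delta=1$, then $l=w^4$. If $\sigma=1$, then $w=(wl)^{-2}$, so $wl$
generates. Both quotients are cyclic.

The slope $37/2$ is $\sigma\delta$, so its group is defined by the
relations $\sigma\delta=\delta\mu\delta=1$. Substituting $l=h^{-1}w^2$
turns these into $(w^3h^{-1})^3h^2=(h^2w^{-1})^2w^3=1$. With $c=h^2w^{-1}$
and $g=w^3h^{-1}$, the group is
$$\langle c,w,g,h\mid c^2w^3=1,\ \ g^3h^2=1,\ \ cw=h^2,\ \ w^3=gh\rangle .$$
This is the free product of two trefoil groups amalgamated along their
peripheral subgroups $\langle cw,w^3\rangle\cong\Z^2\cong\langle
h^2,gh\rangle$. In particular it is infinite. \qed

\end{document}
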